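\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[A single contraction for generalized Karcher equations]{Solving generalized Karcher equations by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A64, 47A63; Secondary 47H10}
\keywords{operator monotone function, operator mean, Karcher equation, Thompson metric}


\begin{abstract}
In this article we give a short proof of P\'alfia's theorem on generalized Karcher equations for positive operators on a Hilbert space. The theorem says that such an equation has exactly one positive definite solution, that the solution has the properties expected of a multivariable operator mean, and that it is the limit of induced operator means. We write the operator monotone function in the equation as $p-1/q$, where $p$ and $q$ represent means in the sense of Kubo-Ando. The equation then becomes the fixed point equation of one explicit map, which is composed of operator means and is a strict contraction on order intervals. Existence, uniqueness and the mean properties follow from Banach's fixed point theorem, without an approximating family of equations, the implicit function theorem or a differential equation. The convergence of the induced means is a consequence, and it holds in norm with a linear rate.
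\end{abstract}

\maketitle

\section{Introduction}
Throughout, $E$ is a complex Hilbert space of any dimension and $\mathbb{P}$ is the cone of bounded, positive, invertible operators on $E$. We wish to average a tuple $\mathbb{A}=(A_1,\ldots,A_k)\in\mathbb{P}^k$ with respect to a positive probability vector $\omega=(w_1,\ldots,w_k)$. For matrices, the center of mass in the Riemannian trace metric \cite{moakher,bhatiaholbrook} is the solution of the Karcher equation $\sum_iw_i\log(X^{-1/2}A_iX^{-1/2})=0$. Its monotonicity in $\mathbb{A}$ was established by Lawson and Lim \cite{lawsonlim}. Lim and P\'alfia \cite{limpalfia} found a second proof through approximation by power means, and Lawson and Lim \cite{lawsonlim1} carried that method over to infinite dimensions.

P\'alfia \cite{palfia} attached such a theory to every nontrivial operator mean $M$ in the sense of Kubo-Ando \cite{kubo}. The mean determines an operator monotone function $g$ with $g(1)=0$ and $g'(1)=1$, called its logarithm map, and with it the generalized Karcher equation
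\begin{equation}\label{eq:karcher}
\sum_{i=1}^kw_i\,g\left(X^{-1/2}A_iX^{-1/2}\right)=0.
\end{equation}
It also determines a family of means $M_t$, and with them the equations
\begin{equation}\label{eq:inducedt}
X=\sum_{i=1}^kw_iM_t(X,A_i).
\end{equation}
The main theorem of \cite{palfia}, collected in Theorems 10.3 and 10.14 there, says the following. The unique solutions of \eqref{eq:inducedt}, called induced operator means, decrease strongly to a limit as $t\to0+$. This limit, called the lambda extension of $M$, is the only solution of \eqref{eq:karcher} in $\mathbb{P}$. It has eleven further properties, among them monotonicity, joint concavity and congruence invariance.

The proof in \cite{palfia} has four stages. A contraction estimate for operator means is derived from a weighted inequality for Thompson's metric and a decomposition of the representing measure. The induced means are constructed and shown to have a strong limit. Strong continuity of the functional calculus shows that the limit solves \eqref{eq:karcher}. Finally, uniqueness is obtained locally from the implicit function theorem and globally from a second contraction. The same plan is followed in \cite{palfia2} for arbitrary $g$ and for probability measures. More recently L\'eka and P\'alfia \cite{lekapalfia} (see also \cite[Section 4]{lekapalfia2}) obtained the solution, again for measures, as the equilibrium of a differential equation on $\mathbb{P}$. That route needs global solutions of the differential equation, order preservation of its flow, and an exponential contraction rate for the flow, in the framework of Gaubert and Qu \cite{gaubertqu}.

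In this paper we solve \eqref{eq:karcher} directly. In Section 2 we note that
\begin{equation*}
g=p-\frac1q,\qquad\text{where}\quad p(x)=\frac{xg(x)}{x-1},\quad q(x)=\frac{x-1}{g(x)},
\end{equation*}
and that $p$ and $q$ represent operator means $P$ and $Q$. In Section 3 we deduce that \eqref{eq:karcher} is equivalent to
\begin{equation}\label{eq:fixed}
X=\left(\sum_{i=1}^kw_iP(X,A_i)\right)\#\left(\sum_{i=1}^kw_iQ(X,A_i)^{-1}\right)^{-1},
\end{equation}
where $\#$ is the geometric mean, and that the right hand side is a strict contraction on order intervals. Since this map is composed of operator means, its fixed point inherits their properties, as we record in Section 4. The induced means solve equations of the form \eqref{eq:karcher} as well, so in Section 5 their convergence reduces to a scalar estimate. This completes the proof, with norm convergence in place of strong convergence (Theorem~\ref{T:main}). Our tools are Loewner's theorem, the basic properties of two-variable means, and Banach's fixed point theorem for Thompson's metric. Section 6 concerns the range of the parameter $t$, where a statement of \cite{palfia} has to be corrected. The classification of affine means in the last two sections of \cite{palfia} is a separate result, which we do not discuss.

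Several ingredients have precedents. The use of order preserving contractions to construct means comes from \cite{limpalfia,palfia}, and was developed for equations with one inner mean by Hiai \cite{hiai} and Hiai, Seo and Wada \cite{hsw}. The geometric mean of an arithmetic and a harmonic mean was studied by Kim, Lawson and Lim \cite{kll}. The closest formula to \eqref{eq:fixed} that we know is Zhang's majorization-minimization algorithm for the Karcher mean of matrices \cite{zhang}. It has the same outer form, but its inner function is not operator monotone, and its analysis rests on compactness and geodesic convexity. What we add is the choice of $p$ and $q$ above, which makes the map an order preserving contraction for every $g$ and in every dimension.

\section{Operator means and logarithm maps}
We start with the standard facts that will be used. Operator monotonicity of a function $g:(0,\infty)\to\mathbb{R}$ can be tested on matrices of all sizes \cite{bendat}, so it is preserved by pointwise limits. By Loewner's theorem \cite[Chapter V]{bhatia} it is equivalent to the existence of a representation
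\begin{equation}\label{eq:loewner}
g(x)=\alpha+\beta x+\int_{[0,\infty)}\left(\frac{s}{s^2+1}-\frac{1}{s+x}\right)d\mu(s),
\end{equation}
where $\alpha\in\mathbb{R}$, $\beta\geq0$, and $\mu$ is a positive measure with $\int(s^2+1)^{-1}d\mu(s)<\infty$. In particular such a $g$ is analytic and operator concave, and $g'>0$ everywhere unless $g$ is constant.

We write $\mathfrak{L}$ for the set of operator monotone $g$ with $g(1)=0$, $g'(1)=1$, and $\mathfrak{m}$ for the set of positive operator monotone $f$ with $f(1)=1$. Each $f\in\mathfrak{m}$ represents the operator mean
\begin{equation*}
M(A,B)=A^{1/2}f\left(A^{-1/2}BA^{-1/2}\right)A^{1/2},
\end{equation*}
and $\mathfrak{M}$ denotes the set of these means. The functions $1$ and $x$ give the left and right trivial means, and $x^{1/2}$ gives $A\#B$. Every $M\in\mathfrak{M}$ has the following properties:
\begin{itemize}
\item[(M1)] $M$ is monotone in each variable, and $M(A,A)=A$;
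\item[(M2)] $M(SAS^*,SBS^*)=SM(A,B)S^*$ for invertible $S$;
\item[(M3)] $M$ is jointly concave;
\item[(M4)] $\Phi(M(A,B))\leq M(\Phi(A),\Phi(B))$ for positive unital linear maps $\Phi$.
\end{itemize}
For (M1)--(M3) see \cite{kubo}. Property (M4) goes back to Ando \cite{ando}. It is Choi's inequality $\Psi(f(C))\leq f(\Psi(C))$ for operator concave $f$ and positive unital $\Psi$ \cite{choi}, with $C=A^{-1/2}BA^{-1/2}$ and $\Psi(Z)=\Phi(A)^{-1/2}\Phi(A^{1/2}ZA^{1/2})\Phi(A)^{-1/2}$.

We say that a map $\mathbb{P}^l\to\mathbb{P}$ is \emph{composed of means} if it is obtained from the coordinate projections by finitely many applications of members of $\mathfrak{M}$. The weighted arithmetic and harmonic means of $l$ variables are examples. By induction on the number of applications, every such map has the $l$-variable versions of (M1)--(M4).

The formula for the geometric mean gives, for $A,B\in\mathbb{P}$ and scalars $\alpha,\beta>0$,
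\begin{equation}\label{eq:geom}
(\alpha A)\#(\beta B)=\sqrt{\alpha\beta}\,(A\#B),\qquad A\#B^{-1}=I\iff A=B.
\end{equation}
Indeed $A\#B^{-1}=I$ says that $A^{-1/2}B^{-1}A^{-1/2}=A^{-2}$.

Thompson's metric $d_\infty(A,B)$ is the least $r\geq0$ such that $e^{-r}A\leq B\leq e^rA$. It is complete on $\mathbb{P}$ and induces the norm topology \cite{thompson}. For $0<a\leq b$ the order interval $[aI,bI]$ is closed, and we always write $K=b/a$. If $A,X\in[aI,bI]$, then $d_\infty(A,X)\leq\log K$ and the spectrum of $X^{-1/2}AX^{-1/2}$ lies in $[K^{-1},K]$.

The following consequence of \eqref{eq:loewner} is the basis of the proof.

\begin{lemma}\label{L:split}
Every $g\in\mathfrak{L}$ can be written as $g=p-1/q$ with $p,q\in\mathfrak{m}$ and $p(x)q(x)=x$. Moreover
\begin{equation}\label{eq:bounds}
1-x^{-1}\leq g(x)\leq x-1.
\end{equation}
\end{lemma}
\begin{proof}
Subtracting $g(1)=0$ from \eqref{eq:loewner} gives $g(x)=(x-1)r(x)$, where
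\begin{equation*}
r(x)=\beta+\int_{[0,\infty)}\frac{d\mu(s)}{(s+1)(s+x)}.
\end{equation*}
Here $r(1)=g'(1)=1$, so $r>0$. The function $1/(s+x)$ reverses the operator order and $x/(s+x)$ preserves it. Hence $q=1/r$ and $p(x)=xr(x)$ belong to $\mathfrak{m}$, and $g=p-1/q$. Since $p$ and $q$ are nondecreasing, $q(x)$ lies between $1$ and $x$. As $g(x)=(x-1)/q(x)$, this gives \eqref{eq:bounds}.
\end{proof}

\begin{example}
For $g=\log$ the function $q(x)=(x-1)/\log x$ represents the logarithmic mean, and $p(x)=x\log x/(x-1)$ represents its dual.
\end{example}

\section{The contraction associated with a logarithm map}
Fix $g\in\mathfrak{L}$, a positive probability vector $\omega$ and $\mathbb{A}\in\mathbb{P}^k$. Let $P,Q\in\mathfrak{M}$ be represented by the functions $p,q$ of Lemma~\ref{L:split}.

\begin{definition}
For $X\in\mathbb{P}$ put
\begin{align*}
F_g(X)&=\sum_{i=1}^kw_i\,g\left(X^{-1/2}A_iX^{-1/2}\right),\\
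T(X)&=\left(\sum_{i=1}^kw_iP(X,A_i)\right)\#\left(\sum_{i=1}^kw_iQ(X,A_i)^{-1}\right)^{-1}.
\end{align*}
\end{definition}

As a function of $(X,A_1,\ldots,A_k)$, the map $T$ is composed of means. In particular it is monotone in $X$.

\begin{lemma}\label{L:sign}
We have $F_g(X)=0$ if and only if $T(X)=X$. Moreover $F_g(X)\geq0$ implies $T(X)\geq X$, and $F_g(X)\leq0$ implies $T(X)\leq X$.
\end{lemma}
\begin{proof}
Let $C_i=X^{-1/2}A_iX^{-1/2}$, $U=\sum_iw_ip(C_i)$ and $V=\sum_iw_iq(C_i)^{-1}$. By Lemma~\ref{L:split} and (M2),
\begin{equation*}
F_g(X)=U-V,\qquad T(X)=X^{1/2}\left(U\#V^{-1}\right)X^{1/2}.
\end{equation*}
The equivalence now follows from \eqref{eq:geom}. If $U\geq V$, then $U\#V^{-1}\geq V\#V^{-1}=I$, and if $U\leq V$, then the inequality is reversed.
\end{proof}

The next lemma reduces the contraction property of an operator mean to one-variable calculus. It replaces Section 8 of \cite{palfia}.

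\begin{lemma}\label{L:scale}
Let $M\in\mathfrak{M}$ have representing function $f$, and let
\begin{equation*}
\epsilon_f=\min\left\{xf'(x)/f(x):K^{-2}\leq x\leq K\right\}.
\end{equation*}
Then $0\leq\epsilon_f\leq1$, and $\epsilon_f>0$ unless $f\equiv1$. For $A,X,Y\in[aI,bI]$ and $\lambda=e^{d_\infty(X,Y)}$ we have
\begin{equation*}
M(X,A)\leq\lambda^{1-\epsilon_f}M(Y,A).
\end{equation*}
\end{lemma}
\begin{proof}
Since $f$ is positive and concave, $xf'(x)\leq f(x)$. Also $f'>0$ unless $f\equiv1$. This proves the claims on $\epsilon_f$. We have $1\leq\lambda\leq K$, so integrating $f'/f$ over $[x/\lambda,x]$ gives $f(x/\lambda)\leq\lambda^{-\epsilon_f}f(x)$ for $x\in[K^{-1},K]$. This interval contains the spectrum of $C=Y^{-1/2}AY^{-1/2}$. Therefore
\begin{equation*}
M(X,A)\leq M(\lambda Y,A)=\lambda Y^{1/2}f(C/\lambda)Y^{1/2}\leq\lambda^{1-\epsilon_f}M(Y,A).\qedhere
\end{equation*}
\end{proof}

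\begin{proposition}\label{P:contract}
If all $A_i$ lie in $[aI,bI]$, then $T$ maps $[aI,bI]$ into itself and is a strict contraction there with respect to $d_\infty$.
\end{proposition}
\begin{proof}
The interval is invariant by (M1). Let $X,Y\in[aI,bI]$ and $\lambda=e^{d_\infty(X,Y)}$. We apply Lemma~\ref{L:scale} to $P$ and to $Q$. The arithmetic and harmonic means are monotone and homogeneous, so by \eqref{eq:geom}
\begin{equation*}
T(X)\leq\lambda^{\rho}\,T(Y),\qquad\rho=1-\frac{\epsilon_p+\epsilon_q}{2}.
\end{equation*}
The same holds with $X$ and $Y$ exchanged, that is, $d_\infty(T(X),T(Y))\leq\rho\,d_\infty(X,Y)$. Since $p(x)q(x)=x$, the functions $p$ and $q$ are not both constant, so $\rho<1$.
\end{proof}

\section{Solutions of generalized Karcher equations and their properties}

\begin{theorem}\label{T:solve}
For every $g\in\mathfrak{L}$ the equation \eqref{eq:karcher} has exactly one solution $\Lambda_g(\omega;\mathbb{A})$ in $\mathbb{P}$. For every $X\in\mathbb{P}$ the iterates $T^{\circ n}(X)$ converge to it in norm, and
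\begin{equation}\label{eq:compare}
F_g(X)\geq0\ \Longrightarrow\ X\leq\Lambda_g(\omega;\mathbb{A}),\qquad
F_g(X)\leq0\ \Longrightarrow\ X\geq\Lambda_g(\omega;\mathbb{A}).
\end{equation}
\end{theorem}
\begin{proof}
By Proposition~\ref{P:contract} and Banach's theorem, in each interval $[aI,bI]$ containing the $A_i$ the map $T$ has a unique fixed point, which attracts the whole interval. Every finite subset of $\mathbb{P}$ lies in such an interval. So $T$ has a unique fixed point in $\mathbb{P}$, and all orbits converge to it. By Lemma~\ref{L:sign} it is the unique solution of \eqref{eq:karcher}. If $F_g(X)\geq0$, then Lemma~\ref{L:sign} and the monotonicity of $T$ give $X\leq T(X)\leq T^{\circ2}(X)\leq\cdots$, and we pass to the limit. The other case is symmetric.
\end{proof}

The implications \eqref{eq:compare} were first proved by Yamazaki \cite{yamazaki}, who derived them from P\'alfia's theorem. We now list the properties of $\Lambda_g$, numbered as in \cite[Theorem 10.14]{palfia}. Congruences, permutations, linear combinations and maps $\Phi$ act on tuples entrywise.

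\begin{theorem}\label{T:prop}
Let $g,h\in\mathfrak{L}$ and $\mathbb{A},\mathbb{B}\in\mathbb{P}^k$. Then
\begin{itemize}
\item[(1)] $\Lambda_g(\omega;A,\ldots,A)=A$;
\item[(2)] $\Lambda_g(\omega_\sigma;\mathbb{A}_\sigma)=\Lambda_g(\omega;\mathbb{A})$ for every permutation $\sigma$;
\item[(3)] $\Lambda_g(\omega;\mathbb{A})\leq\Lambda_g(\omega;\mathbb{B})$ whenever $A_i\leq B_i$ for all $i$;
\item[(4)] $\Lambda_g(\omega;\mathbb{A})\leq\Lambda_h(\omega;\mathbb{A})$ whenever $g\leq h$;
\item[(5)] $\Lambda_g(\omega;S\mathbb{A}S^*)=S\Lambda_g(\omega;\mathbb{A})S^*$ for invertible $S$;
\item[(6)] $(1-u)\Lambda_g(\omega;\mathbb{A})+u\Lambda_g(\omega;\mathbb{B})\leq\Lambda_g(\omega;(1-u)\mathbb{A}+u\mathbb{B})$ for $0\leq u\leq1$;
\item[(7)] $d_\infty(\Lambda_g(\omega;\mathbb{A}),\Lambda_g(\omega;\mathbb{B}))\leq\max_id_\infty(A_i,B_i)$;
\item[(8)] $\Lambda_g\left(\frac1n(\omega,\ldots,\omega);\mathbb{A},\ldots,\mathbb{A}\right)=\Lambda_g(\omega;\mathbb{A})$, with $n$ copies of $\omega$ and of $\mathbb{A}$;
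\item[(9)] $\Phi(\Lambda_g(\omega;\mathbb{A}))\leq\Lambda_g(\omega;\Phi(\mathbb{A}))$ for every positive unital linear map $\Phi$;
\item[(10)] $\left(\sum_iw_iA_i^{-1}\right)^{-1}\leq\Lambda_g(\omega;\mathbb{A})\leq\sum_iw_iA_i$;
\item[(11)] for $k\geq2$, $\Lambda_g(\omega;A_1,\ldots,A_{k-1},X)=X$ exactly when $X=\Lambda_g(\hat\omega;A_1,\ldots,A_{k-1})$, where $\hat\omega=(w_1,\ldots,w_{k-1})/(1-w_k)$.
\end{itemize}
\end{theorem}
\begin{proof}
For each $n$ the map $\mathbb{A}\mapsto T^{\circ n}(A_1)$ is composed of means, so it satisfies (M1)--(M4). These properties pass to norm limits, which gives (1), (3), (5), (6) and (9).

In (2), (8) and (11) the equations \eqref{eq:karcher} for the two sides are equivalent; for (11) we use $g(I)=0$.

For (7), let $r=\max_id_\infty(A_i,B_i)$ and apply (3) and (5) to $e^{-r}A_i\leq B_i\leq e^rA_i$.

For (4), at $X=\Lambda_g(\omega;\mathbb{A})$ we have $F_h(X)\geq F_g(X)=0$, and \eqref{eq:compare} applies.

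Finally (10) follows from (4) and \eqref{eq:bounds}, because the functions $1-x^{-1}$ and $x-1$ of $\mathfrak{L}$ have the harmonic and the arithmetic mean as their solutions.
\end{proof}

\begin{corollary}\label{C:induced}
Let $M\in\mathfrak{M}$ have representing function $f\not\equiv1$. Then the equation $X=\sum_iw_iM(X,A_i)$ has exactly one solution $M(\omega;\mathbb{A})$ in $\mathbb{P}$, the induced operator mean. It equals $\Lambda_g(\omega;\mathbb{A})$ with $g=(f-1)/f'(1)$, and so it has the properties in Theorem~\ref{T:prop}.
\end{corollary}
\begin{proof}
We have $g\in\mathfrak{L}$ and $\sum_iw_iM(X,A_i)-X=f'(1)X^{1/2}F_g(X)X^{1/2}$.
\end{proof}

This rewriting of the equation is the one in \cite[Section 11]{palfia}. The left trivial mean has to be excluded, since for it every $X$ is a solution.

\begin{remark}
The iterates $T^{\circ n}(A_1)$ belong to the $C^*$-algebra generated by the $A_i$, hence so does $\Lambda_g(\omega;\mathbb{A})$. The two theorems above therefore hold in any unital $C^*$-algebra. For $g=\log$ this is due to Lawson \cite{lawson}.
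\end{remark}

\section{One parameter families of induced means and lambda extensions}
It remains to recover $\Lambda_g$ as a limit. We first estimate its dependence on $g$.

\begin{lemma}\label{L:stable}
Let $g,h\in\mathfrak{L}$ and let all $A_i$ lie in $[aI,bI]$. Put
\begin{equation*}
\delta=\max_{K^{-1}\leq x\leq K}|g(x)-h(x)|,\qquad m=\min_{K^{-2}\leq x\leq K^2}xg'(x)>0.
\end{equation*}
Then $d_\infty(\Lambda_g(\omega;\mathbb{A}),\Lambda_h(\omega;\mathbb{A}))\leq\delta/m$.
\end{lemma}
\begin{proof}
Let $\lambda=e^{\delta/m}$. Both solutions lie in $[aI,bI]$, so there is nothing to prove unless $\lambda\leq K$. In that case integrating $g'(y)\geq m/y$ gives
\begin{equation*}
g(x/\lambda)\leq g(x)-\delta\leq h(x)\leq g(x)+\delta\leq g(\lambda x),\qquad K^{-1}\leq x\leq K.
\end{equation*}
For $X=\Lambda_h(\omega;\mathbb{A})$ it follows that $F_g(\lambda X)\leq F_h(X)=0\leq F_g(X/\lambda)$. By \eqref{eq:compare}, $X/\lambda\leq\Lambda_g(\omega;\mathbb{A})\leq\lambda X$.
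\end{proof}

From now on $M\in\mathfrak{M}$ is neither of the two trivial means. Equivalently, its representing function $f$ satisfies $t_0:=f'(1)\in(0,1)$. The logarithm map of $M$ is defined in \cite{palfia} by the limit of Koenigs \cite{koenigs}. Its existence has a short proof by monotonicity.

\begin{lemma}\label{L:koenigs}
The functions $\ell_n=(f^{\circ n}-1)/t_0^n$ decrease pointwise to a function $\log_I\in\mathfrak{L}$, and $\log_I\circ f=t_0\log_I$.
\end{lemma}
\begin{proof}
Each $\ell_n$ lies in $\mathfrak{L}$. Concavity gives $f(y)-1\leq t_0(y-1)$, so $\ell_{n+1}\leq\ell_n$. By \eqref{eq:bounds} the limit exists and lies between $1-x^{-1}$ and $x-1$. It is operator monotone, and these bounds force the value $0$ and the derivative $1$ at $x=1$. The functional equation is the limit of $\ell_n\circ f=t_0\ell_{n+1}$.
\end{proof}

Let $\exp_I$ be the inverse of $\log_I$. It is analytic and convex on an open interval containing $0$, with $\exp_I(0)=\exp_I'(0)=1$. For $0<t\leq1$ put
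\begin{equation*}
f_t(x)=\exp_I(t\log_I(x)),\qquad J=\{t\in(0,1]:f_t\text{ is operator monotone}\}.
\end{equation*}
For $t\in J$ the function $f_t$ represents a mean $M_t\in\mathfrak{M}$, and $f_t'(1)=t$. These are precisely the parameters for which the induced operator mean $M_t(\omega;\mathbb{A})$ is defined. Since $f_{t_0^n}=f^{\circ n}$, the set $J$ contains all powers of $t_0$ and accumulates at $0$. In \cite{palfia} it is taken to contain the whole interval $(0,t_0]$, a point to which we return in Section 6. Our argument applies to all of $J$, whatever this set is.

We can now state the theorem of \cite{palfia} in full.

\begin{theorem}\label{T:main}
Let $M\in\mathfrak{M}$ be nontrivial with logarithm map $\log_I$, and put $\Lambda_M=\Lambda_{\log_I}$. For all $\omega$ and $\mathbb{A}\in\mathbb{P}^k$ the following hold.
\begin{itemize}
\item[(i)] $\Lambda_M(\omega;\mathbb{A})$ is the only solution in $\mathbb{P}$ of $\sum_iw_i\log_X(A_i)=0$, where $\log_X(A)=X^{1/2}\log_I(X^{-1/2}AX^{-1/2})X^{1/2}$.
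\item[(ii)] For $t\in J$ the equation \eqref{eq:inducedt} has a unique solution $M_t(\omega;\mathbb{A})$ in $\mathbb{P}$. It is norm continuous in $t$, and for $t\leq s$ in $J$
\begin{equation*}
\Lambda_M(\omega;\mathbb{A})\leq M_t(\omega;\mathbb{A})\leq M_s(\omega;\mathbb{A}).
\end{equation*}
\item[(iii)] $\|M_t(\omega;\mathbb{A})-\Lambda_M(\omega;\mathbb{A})\|=O(t)$ as $t\to0+$ in $J$. Thus $\Lambda_M$ is the lambda extension of $M$.
\item[(iv)] $\Lambda_M$ has properties {\rm(1)--(11)} of Theorem~\ref{T:prop}. In particular, if $N\in\mathfrak{M}$ is nontrivial and $M\leq N$, then $\Lambda_M\leq\Lambda_N$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) is Theorem~\ref{T:solve}. Let $g_t=(f_t-1)/t$. By Corollary~\ref{C:induced}, for $t\in J$ the unique solution of \eqref{eq:inducedt} is $\Lambda_{g_t}(\omega;\mathbb{A})$. For fixed $x$ the function $t\mapsto f_t(x)$ is convex on $[0,1]$, with value $1$ and derivative $\log_I(x)$ at $t=0$. Comparing its difference quotients we get
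\begin{equation}\label{eq:gt}
\log_I\leq g_t\leq g_s\qquad\text{for }0<t\leq s\leq1.
\end{equation}
Property (4) now gives the inequalities in (ii).

Choose $[aI,bI]$ containing the $A_i$. Uniformly for $x\in[K^{-1},K]$, the value $g_t(x)$ depends continuously on $t$, and $g_t(x)=\log_I(x)+O(t)$ by Taylor's formula for $\exp_I$. Lemma~\ref{L:stable} therefore gives the continuity in (ii), and also
\begin{equation*}
d_\infty(M_t(\omega;\mathbb{A}),\Lambda_M(\omega;\mathbb{A}))\leq ct
\end{equation*}
with $c$ depending only on $M$ and $K$. Hence $0\leq M_t(\omega;\mathbb{A})-\Lambda_M(\omega;\mathbb{A})\leq(e^{ct}-1)bI$, which proves (iii).

For (iv) only the last claim needs an argument. Let $\tilde f\geq f$ represent $N$. Since $\tilde f-f$ has a minimum at $1$, we have $\tilde f'(1)=t_0$. Also $f^{\circ n}\leq\tilde f^{\circ n}$ for all $n$. By Lemma~\ref{L:koenigs} the logarithm maps are ordered in the same way, and (4) applies.
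\end{proof}

\begin{remark}
For a weighted geometric mean we have $\log_I=\log$, $f_t(x)=x^t$ and $J=(0,1]$. In this case (iii) gives the norm convergence of the power means to the Karcher mean, which Lim and P\'alfia proved in \cite{limpalfia2} by means of a contraction semigroup.
\end{remark}

\section{Further remarks on the range of the parameter}
Nothing in this section is needed for the proofs above. Proposition 5.6 of \cite{palfia} asserts that $(0,t_0]\subseteq J$. Whenever this inclusion holds, Theorem~\ref{T:main} gives the conclusions of \cite{palfia} for all $0<t\leq t_0$. It can fail, however, so in general the limit has to be taken along $J$. To see this we use the other form of Loewner's theorem \cite[Chapter V]{bhatia}: a nonconstant real function on $(0,\infty)$ is operator monotone exactly when it extends holomorphically to $D=\mathbb{C}\setminus(-\infty,0]$ and the extension maps each of the open upper and lower half-planes into itself.

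\begin{example}
Let $\Omega$ be the complement in $\mathbb{C}$ of
\begin{equation*}
\Gamma=(-\infty,-1]\cup\bigcup_{n\geq0}\{-2^n+iy:|y|\leq2^n\}.
\end{equation*}
This is a simply connected domain, symmetric about the real axis, and $\frac12\Omega\subseteq\Omega$ because $2\Gamma\subseteq\Gamma$. Let $\phi$ map $D$ conformally onto $\Omega$ with $\phi(1)=0$ and $\phi'(1)>0$. By uniqueness $\phi$ commutes with complex conjugation. Being injective, it is real exactly on $(0,\infty)$, and so it preserves the sign of the imaginary part. Hence $f=\phi^{-1}(\phi/2)$ belongs to $\mathfrak{m}$, with $t_0=1/2$. From $f^{\circ n}=\phi^{-1}(2^{-n}\phi)$ we get $\log_I=\phi/\phi'(1)$.

Suppose that $t\in J$. Then $f_t$ extends to a holomorphic self-map of $D$, and the identity $\phi\circ f_t=t\phi$ extends from $(0,\infty)$ to $D$. Thus $t\Omega\subseteq\Omega$. Since $-1+i\in\Gamma$, this forces $(-1+i)/t\in\Gamma$, so $1/t$ is a power of $2$. Therefore $J=\{2^{-n}:n\geq0\}$.
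\end{example}

\begin{remark}
For $t\in(0,1]\setminus J$ the function $f_t$ does not represent a mean, but the equation $F_{g_t}(X)=0$ still makes sense. Any solution $X\in\mathbb{P}$ satisfies $\Lambda_M(\omega;\mathbb{A})\leq X\leq\sum_iw_iA_i$, by \eqref{eq:compare} and \eqref{eq:gt}, since $g_1(x)=x-1$. The proof of Lemma~\ref{L:stable} uses only that $X\in[aI,bI]$ and $F_h(X)=0$. So the estimate in Theorem~\ref{T:main}(iii) holds for all such solutions as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ando} T. Ando, \emph{Concavity of certain maps on positive definite matrices and applications to Hadamard products}, Linear Algebra Appl. 26 (1979), 203--241.

\bibitem{bendat} J. Bendat and S. Sherman, \emph{Monotone and convex operator functions}, Trans. Amer. Math. Soc. 79 (1955), 58--71.

\bibitem{bhatia} R. Bhatia, \emph{Matrix Analysis}, Springer, New York, 1997.

\bibitem{bhatiaholbrook} R. Bhatia and J. Holbrook, \emph{Riemannian geometry and matrix geometric means}, Linear Algebra Appl. 413 (2006), 594--618.

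\bibitem{choi} M.-D. Choi, \emph{A Schwarz inequality for positive linear maps on $C^*$-algebras}, Illinois J. Math. 18 (1974), 565--574.

\bibitem{gaubertqu} S. Gaubert and Z. Qu, \emph{The contraction rate in Thompson's part metric of order-preserving flows on a cone -- application to generalized Riccati equations}, J. Differential Equations 256 (2014), 2902--2948.

\bibitem{hiai} F. Hiai, \emph{Operator means deformed by a fixed point method}, arXiv:1711.10170.

\bibitem{hsw} F. Hiai, Y. Seo and S. Wada, \emph{Ando-Hiai type inequalities for multivariate operator means}, arXiv:1804.01881.

\bibitem{kll} S. Kim, J. Lawson and Y. Lim, \emph{The matrix geometric mean of parameterized, weighted arithmetic and harmonic means}, Linear Algebra Appl. 435 (2011), 2114--2131.

\bibitem{koenigs} G. Koenigs, \emph{Recherches sur les int\'egrales de certaines \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3) 1 (1884), suppl., 3--41.

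\bibitem{kubo} F. Kubo and T. Ando, \emph{Means of positive linear operators}, Math. Ann. 246 (1980), 205--224.

\bibitem{lawson} J. Lawson, \emph{Existence and uniqueness of the Karcher mean on unital $C^*$-algebras}, arXiv:1901.09776.

\bibitem{lawsonlim} J. Lawson and Y. Lim, \emph{Monotonic properties of the least squares mean}, Math. Ann. 351 (2011), 267--279.

\bibitem{lawsonlim1} J. Lawson and Y. Lim, \emph{Karcher means and Karcher equations of positive definite operators}, Trans. Amer. Math. Soc. Ser. B 1 (2014), 1--22.

\bibitem{lekapalfia} Z. L\'eka and M. P\'alfia, \emph{Strong law of large numbers for generalized operator means}, Adv. Math. 457 (2024), 109933.

\bibitem{lekapalfia2} Z. L\'eka and M. P\'alfia, \emph{Strong law of large numbers for generalized operator means II}, arXiv:2608.30554.

\bibitem{limpalfia} Y. Lim and M. P\'alfia, \emph{Matrix power means and the Karcher mean}, J. Funct. Anal. 262 (2012), 1498--1514.

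\bibitem{limpalfia2} Y. Lim and M. P\'alfia, \emph{Existence and uniqueness of the $L^1$-Karcher mean}, arXiv:1703.04292.

\bibitem{moakher} M. Moakher, \emph{A differential geometric approach to the geometric mean of symmetric positive-definite matrices}, SIAM J. Matrix Anal. Appl. 26 (2005), 735--747.

\bibitem{palfia} M. P\'alfia, \emph{Semigroups of operator means and generalized Karcher equations}, arXiv:1208.5603.

\bibitem{palfia2} M. P\'alfia, \emph{Operator means of probability measures and generalized Karcher equations}, Adv. Math. 289 (2016), 951--1007.

\bibitem{thompson} A. C. Thompson, \emph{On certain contraction mappings in a partially ordered vector space}, Proc. Amer. Math. Soc. 14 (1963), 438--443.

\bibitem{yamazaki} T. Yamazaki, \emph{The Ando-Hiai inequalities for the solution of the generalized Karcher equation and related results}, arXiv:1802.06200.

\bibitem{zhang} T. Zhang, \emph{A majorization-minimization algorithm for computing the Karcher mean of positive definite matrices}, arXiv:1312.4654.

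\end{thebibliography}

\end{document}
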